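\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\title{Spectral weights of optimal order\\ in the Harris--Kleitman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Liu and Liu proved that increasing Boolean functions satisfy
$\Cov(f,g)\ge\sum_S4|S|\hat f(S)^2\hat g(S)^2$. We replace the linear weight $4|S|$ by
$4|S|+\frac14(|S|-1)(|S|-2)$ for nonempty $S$, and show that quadratic growth is optimal.
We then prove an off-diagonal inequality in which every intersecting pair $S,T$ has weight
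of order $1+|S\cap T|^2/(1+|S\triangle T|)^2$. Up to absolute constants it contains both the
diagonal inequality and the correlation inequality behind the recent proof of Chv\'atal's
conjecture, and it can exceed both by an unbounded factor. Its kernel is, up to a constant,
the largest valid kernel that increases with $|S\cap T|$ and decreases with $|S\triangle T|$.
\end{abstract}

\section{Introduction}

Throughout, $f,g:\{-1,1\}^n\to\{0,1\}$ are increasing and the measure is uniform. We write
$\chi_S(x)=\prod_{i\in S}x_i$ and $\hat f(S)=\E[f\chi_S]$. The Harris--Kleitman inequality
says that $\Cov(f,g)\ge0$.

\subsection{Known results}

Friedgut, Kahn, Kalai and Keller \cite{FKKK} conjectured several spectral strengthenings of
this inequality. After Chang \cite{Chang} obtained the constant $2$, Chang, Liu and Liu
\cite{CLL1} proved the diagonal conjecture
\begin{equation}\label{old-diag}
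\Cov(f,g)\ge\sum_{S\neq\varnothing}4|S|\,\hat f(S)^2\hat g(S)^2 .
\end{equation}
They asked which kernels give valid lower bounds for $\Cov(f,g)$ as weighted sums of the
products $\hat f(S)^2\hat g(T)^2$. The same authors then proved Chv\'atal's conjecture by
means of the off-diagonal inequality \cite[Theorem 1.4]{CLL2}
\begin{equation}\label{old-odd}
\Cov(f,g)\ge\frac{\Cov(f,g)\Cov(f,g^*)}{\Cov(f,g)+\Cov(f,g^*)}
\ge2\sum_{|S\cap T|\text{ odd}}\hat f(S)^2\hat g(T)^2,
\end{equation}
where $g^*(x)=1-g(-x)$ and $0/0=0$. Keevash \cite{Kee} expressed the deficit in the second
inequality through principal angles and proved Kahn's flow conjecture; see also \cite{EFF}.
To our knowledge, \eqref{old-diag} and \eqref{old-odd} are the strongest known inequalities
of this form for general $f,g$.

\subsection{New results}

Our first theorem improves \eqref{old-diag} with no loss in any constant.

\begin{theorem}\label{thm:diag}
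For all increasing Boolean $f,g$,
\[
\Cov(f,g)\ge\sum_{S\ne\varnothing}\Big(4|S|+\frac{(|S|-1)(|S|-2)}4\Big)\hat f(S)^2\hat g(S)^2 .
\]
Conversely, suppose that weights $w_k\ge0$ satisfy
$\Cov(f,g)\ge\sum_{S\ne\varnothing}w_{|S|}\hat f(S)^2\hat g(S)^2$ for all $n,f,g$.
Then $w_1\le4$, $\,2w_1+w_2\le16$, and $w_k\le(\pi^2+o(1))k^2$.
\end{theorem}

Thus the weights in \eqref{old-diag} cannot be raised on levels $1$ and $2$.
Theorem~\ref{thm:diag} raises them on every other level, to the optimal order of growth.

The quadratic weight is the diagonal of a much larger kernel. For integers $m,d\ge0$ put
\[
K_*(0,d)=0,\qquad K_*(m,d)=1+\frac{m(m-1)}{(d+1)(d+2)}\quad(m\ge1).
\]

\begin{theorem}\label{thm:kernel}
For all increasing Boolean $f,g$,
\[
\Cov(f,g)\ge\frac1{10}\sum_{S,T\subseteq[n]}K_*\big(|S\cap T|,|S\triangle T|\big)\,
\hat f(S)^2\hat g(T)^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:opt}
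Let $K(m,d)\ge0$ be nondecreasing in $m$ and nonincreasing in $d$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $c>0$ such that
$\Cov(f,g)\ge c\sum_{S,T}K(|S\cap T|,|S\triangle T|)\hat f(S)^2\hat g(T)^2$
for all $n$ and all increasing Boolean $f,g$.
\item[(ii)] There is $C<\infty$ such that $K\le CK_*$.
\end{enumerate}
\end{theorem}

For this class of kernels, Theorem~\ref{thm:opt} answers the question of \cite{CLL1} up to a
constant factor. On the diagonal we also determine the optimal dependence on the covariance.

\begin{theorem}\label{thm:power}
There is an absolute constant $C$ such that, for increasing Boolean $f,g$ with $\Cov(f,g)>0$,
\[
\sum_S|S|^2\hat f(S)^2\hat g(S)^2\le C\,\Cov(f,g)^{3/2}\log^2\frac e{\Cov(f,g)} .
\]
For $f=\mathrm{AND}_n$ and $g=\mathrm{OR}_n$, both sides have order $n^28^{-n}$.
\end{theorem}

The quadratic weight gives a sharp bound on the additive energy of antichains. Sperner's
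theorem alone gives only $O(8^n/n^{3/2})$ here.

\begin{corollary}\label{cor:anti}
An antichain in $2^{[n]}$, $n\ge1$, contains at most $2^{10}\cdot8^n/n^2$ ordered quadruples
$(A,B,C,D)$ with $A\triangle B=C\triangle D$. The middle layer attains this order.
\end{corollary}

\subsection{Comparison with the earlier inequalities}

The kernels of \eqref{old-diag} and \eqref{old-odd} are at most $4K_*$ and $2K_*$ respectively.
The sum in Theorem~\ref{thm:kernel} is unchanged when $g$ is replaced by $g^*$, so it is at
most $20$ times the middle term of \eqref{old-odd}. Hence Theorem~\ref{thm:kernel} implies both
earlier inequalities up to absolute constants. Some loss of constant relative to
\eqref{old-odd} is unavoidable for any larger kernel. Indeed, the second inequality in
\eqref{old-odd} is an equality for $(\mathrm{AND}_n,\mathrm{OR}_n)$, and these functions have
full Fourier support.

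In the other direction the gain is unbounded. Let $f=g$ be majority on an odd number $n$ of
variables, so that $\Cov(f,g)=1/4$. The right side of \eqref{old-diag} is $O(n^{-1/2})$, since
$\max_{S\neq\varnothing}\hat f(S)^2=O(1/n)$ and $\sum_S|S|\hat f(S)^2=O(\sqrt n)$. The last sum
in \eqref{old-odd} also tends to $0$: by symmetry the pairs with $|S|,|T|\le L$ contribute
$O(L^2/n)$, and the Fourier weight above level $L$ is $O(L^{-1/2})$ \cite[Chapter 5]{OD}.
However, $\hat f([n])^2\sim1/(2\pi n)$. So in Theorems~\ref{thm:diag} and~\ref{thm:kernel} the
single term $S=T=[n]$ already has the order of the covariance.

The new tool in our proofs is an exchange inequality, Lemma~\ref{lem:ex}. For
Theorem~\ref{thm:diag} we insert it into the correlated induction of \cite{CLL1}, applied to a
most influential coordinate. For Theorem~\ref{thm:kernel} we use it to reduce to two terms,
which are controlled by \eqref{old-odd} and by Talagrand's inequality \cite{Tal}. The constants
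$\frac14$ and $\frac1{10}$ are not optimized.

\section{Notation and the exchange inequality}

Put $F=2f-1$, $G=2g-1$ and
\[
\kappa=\Cov(F,G)=4\Cov(f,g).
\]
Write $R+i$ for $R\cup\{i\}$ when $i\notin R$. The derivative
$\partial_iF(x)=\frac12\big(F(x^{i\to1})-F(x^{i\to-1})\big)$ is $\{0,1\}$-valued and equals
$\sum_{R\not\ni i}\hat F(R+i)\chi_R$. The influences are $\alpha_i=\E\,\partial_iF$ and
$\beta_i=\E\,\partial_iG$. We have
\begin{equation}\label{basic}
\alpha_i=\hat F(\{i\})=\sum_{S\ni i}\hat F(S)^2,\qquad|\hat F(S)|\le\alpha_i\quad(i\in S),
\end{equation}
and likewise for $G$. Set $W=\sum_i\alpha_i\beta_i$. By Cauchy--Schwarz, $0\le W\le1$.

For $0\le\rho\le1$ let $U_\rho$ be the noise operator, $U_\rho\chi_S=\rho^{|S|}\chi_S$. It
preserves means and nonnegativity. We use the Bonami--Beckner inequality \cite[Chapter 9]{OD}
and Borell's reverse inequality in its two-function form \cite{MORSS}:
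\begin{align}
\|U_\rho h\|_2&\le\|h\|_{1+\rho^2}&&(0\le\rho\le1),\label{hc}\\
\E[a\,U_\rho b]&\ge\|a\|_{1-\rho}\|b\|_{1-\rho}&&(a,b\ge0,\ 0\le\rho<1).\label{rhc}
\end{align}
Logarithms are natural, and $0^0=1$.

\begin{lemma}[Exchange inequality]\label{lem:ex}
Let $i\ne j$ and $0\le r\le1$. With $R,R'$ ranging over subsets of $[n]\setminus\{i,j\}$,
\begin{multline*}
\sum_{R,R'}r^{|R\triangle R'|}\hat F(R+i+j)^2\,\hat G(R'+i+j)^2\\
\le\sum_{R,R'}r^{|R\triangle R'|}\hat F(R+i)\hat F(R+j)\hat G(R'+i)\hat G(R'+j).
\end{multline*}
\end{lemma}

\begin{proof}
Write $F=F_\varnothing+x_iF_i+x_jF_j+x_ix_jF_{ij}$, where the four coefficients are functions
of the other $n-2$ variables. Monotonicity gives $F_i\pm F_{ij}\ge0$ and $F_j\pm F_{ij}\ge0$.
Thus $|F_{ij}|\le\min(F_i,F_j)$, and likewise for $G$.

Take independent $x,y,z\in\{-1,1\}^{n-2}$, where $x,y$ are uniform and $z$ has independent
coordinates of mean $r$. With products of vectors taken coordinatewise, we have pointwise
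\[
F_{ij}(x)F_{ij}(xz)G_{ij}(y)G_{ij}(yz)\le F_i(x)F_j(xz)G_i(y)G_j(yz).
\]
Now take expectations, using $\E_x[a(x)b(xz)]=\sum_R\hat a(R)\hat b(R)\chi_R(z)$ and
$\E_z[\chi_R(z)\chi_{R'}(z)]=r^{|R\triangle R'|}$.
\end{proof}

Put $h(S)=\hat F(S)\hat G(S)$. The case $r=0$ of the lemma reads
\begin{equation}\label{ex0}
\sum_{S\ni i,j}h(S)^2\le\sum_{R\subseteq[n]\setminus\{i,j\}}h(R+i)\,h(R+j).
\end{equation}

\section{Proof of Theorem~\ref{thm:diag}}

Let $n\ge1$, and relabel the coordinates so that $\alpha_n\beta_n=\max_i\alpha_i\beta_i$. Write
\[
F=\bar F+x_nu,\qquad G=\bar G+x_nv,
\]
where $\bar F,\bar G$ and the $\{0,1\}$-valued functions $u=\partial_nF$, $v=\partial_nG$ depend
on the first $n-1$ variables. In this section $R$ ranges over subsets of $[n-1]$. Put
\[
t=\sqrt{\alpha_n\beta_n},\qquad\gamma=\E[uv],\qquad c(R)=\hat u(R)\hat v(R)=h(R+n).
\]
Then $c(\varnothing)=t^2$. The next lemma replaces the endpoint convolution inequality of
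\cite{CLL1}, which has $1$ in place of $(7+|R|)/8$.

\begin{lemma}\label{lem:end}
With this choice of the last coordinate,
\[
B:=t^4+\sum_{R\ne\varnothing}\frac{7+|R|}8\,c(R)^2\le\frac{t^2+\gamma}2 .
\]
\end{lemma}

\begin{proof}
Since $\alpha_n+\beta_n\ge2t$, we have $(1-\alpha_n)(1-\beta_n)\le(1-t)^2$. For
$R\ne\varnothing$ we have $|\hat u(R)|\le\min(\alpha_n,1-\alpha_n)$, and likewise for $v$. Hence
\begin{equation}\label{c1}
|c(R)|\le\min(t,1-t)^2\quad(R\neq\varnothing),\qquad
\sum_{R\ne\varnothing}|c(R)|\le\sqrt{\Var u\,\Var v}\le t(1-t).
\end{equation}
By \eqref{basic}, $|c(R)|\le\alpha_j\beta_j$ for each $j\in R$. Together with Cauchy--Schwarz,
this gives
\begin{equation}\label{c2}
|R|\,|c(R)|\le\sum_{j<n}\alpha_j\beta_j\le\sum_{S\not\ni n}|h(S)|
\le\sqrt{(1-\alpha_n)(1-\beta_n)}\le1-t .
\end{equation}
Put $J=\sum_R|R|c(R)^2$. By \eqref{c1},
\begin{equation}\label{c3}
B\le t^4+\tfrac78t^3(1-t)+\tfrac18J .
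\end{equation}

\emph{Case 1: $t\le1/3$.} Sum \eqref{ex0} with $i=n$ over $j<n$ to get
\[
J\le\sum_Rc(R)\sum_{j\in[n-1]\setminus R}h(R+j).
\]
The term $R=\varnothing$ is at most $t^2(1-t)$ by \eqref{c2}. If $R\ne\varnothing$, pick
$l\in R$. The inner sum then has absolute value at most
$\sum_{S\ni l}|h(S)|\le\sqrt{\alpha_l\beta_l}\le t$, by the choice of the last coordinate.
With \eqref{c1} we obtain $J\le2t^2(1-t)$. Now \eqref{c3} gives
\[
B\le\tfrac18t^2(t^2+5t+2)\le\tfrac12t^2 .
\]

\emph{Case 2: $1/3\le t\le7/16$.} By \eqref{c1} and \eqref{c2}, $J\le t(1-t)^2$. So \eqref{c3} gives
\[
B-\tfrac12t^2\le\tfrac18t\,(t^3+8t^2-6t+1).
\]
The cubic is convex on this interval, with endpoint values $-2/27$ and $-41/4096$. Hence
$B\le t^2/2$.

\emph{Case 3: $t\ge7/16$.} Let $M=\max_{R\ne\varnothing}\frac{7+|R|}8|c(R)|$, with $M=0$ if
$n=1$. By \eqref{c1} it suffices to prove
\begin{equation}\label{c4}
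t^4+t(1-t)M\le\tfrac12(t^2+\gamma).
\end{equation}
Suppose first that
\begin{equation}\label{c5}
M\le\max\{\min(t,1-t)^2,\ 15/64\}.
\end{equation}
If $t\le1/2$, then \eqref{c4} follows from $t-2t^3-2(1-t)M\ge0$. For $M=t^2$ this expression is
$t(1-2t)\ge0$. For $M=15/64$ it is concave in $t$, with values $26/4096$ at $t=7/16$ and $1/64$
at $t=1/2$. If $t\ge1/2$, then $M\le1/4$ and $\gamma\ge\alpha_n+\beta_n-1\ge2t-1$. In that case
\eqref{c4} follows from
\[
\tfrac12(t^2+2t-1)-t^4-\tfrac14t(1-t)=\tfrac14(1-t)(4t^3+4t^2+t-2)\ge0 .
\]

Now suppose that \eqref{c5} fails, and let $R$ attain $M$. By \eqref{c1}, $|R|\ne1$. If
$|R|\ge3$, then \eqref{c2} would give $M\le\frac5{12}(1-t)\le\frac{15}{64}$. So $|R|=2$ and
$|c(R)|>5/24$. As $|\hat u(R)|$ and $|\hat v(R)|$ are at most $1/2$, both exceed $5/12$.

The function $u=f(\cdot,1)-f(\cdot,-1)$ is a difference of nested increasing Boolean functions.
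If it equals $1$ at the top and bottom of a two-dimensional face, it therefore equals $1$ on
the whole face. So $u_{++}+u_{--}-u_{+-}-u_{-+}\le1$ on every face in the directions $R$, which
gives $\hat u(R)\le1/4$. The same holds for $v$. Hence $\hat u(R)$ and $\hat v(R)$ are both less
than $-5/12$. With $O=\{\chi_R=-1\}$ we get
\[
\gamma\ge\E[(u+v-1)\one_O]\ge-\hat u(R)-\hat v(R)-\tfrac12>\tfrac13 .
\]
Also $(1-t)^2>5/24$ by \eqref{c1}, so $t<0.55$ and $t^4\le t^2/2$. Finally,
$t(1-t)M\le\frac14\cdot\frac9{32}<\gamma/2$. This proves \eqref{c4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Let $\omega_0=0$ and $\omega_k=k+\frac1{16}(k-1)(k-2)$ for $k\ge1$. Then $\omega_1-\omega_0=1$,
and $\omega_{k+1}-\omega_k=(7+k)/8$ for $k\ge1$. For real functions $a,b$ put
$\mathcal E(a,b)=\sum_S\omega_{|S|}\hat a(S)^2\hat b(S)^2$. The inequality to be proved is
$\Cov(F,G)\ge\mathcal E(F,G)$. We induct on $n$, the case $n=0$ being trivial.

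Splitting the sets $S$ according to whether they contain $n$ gives
\[
\mathcal E(F,G)=\mathcal E(\bar F,\bar G)+\mathcal E(u,v)+B .
\]
Following \cite{CLL1}, let $\varepsilon,\eta$ be uniform random signs with
$\E[\varepsilon\eta]=1/2$. The restrictions $\bar F+\varepsilon u$ and $\bar G+\eta v$ are
increasing and $\pm1$-valued. For real numbers $a,b,a',b'$,
\[
\E\big[(a+\varepsilon b)^2(a'+\eta b')^2\big]=(aa')^2+(bb')^2+(ab'+ba')^2 .
\]
Apply this to each Fourier coefficient, and then use the induction hypothesis:
\begin{align*}
\mathcal E(\bar F,\bar G)+\mathcal E(u,v)
&\le\E_{\varepsilon,\eta}\,\mathcal E(\bar F+\varepsilon u,\bar G+\eta v)\\
&\le\E_{\varepsilon,\eta}\Cov(\bar F+\varepsilon u,\bar G+\eta v)
=\Cov(\bar F,\bar G)+\tfrac12(\gamma-t^2).
\end{align*}
Adding Lemma~\ref{lem:end} gives $\mathcal E(F,G)\le\Cov(\bar F,\bar G)+\gamma=\Cov(F,G)$.

For the converse, a common dictator gives $w_1\le4$, and the pair
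$(\mathrm{AND}_2,\mathrm{OR}_2)$ gives $2w_1+w_2\le16$. Finally take
$f=g=\one\{x_1+\dots+x_k>0\}$. Then $\partial_kF$ is the indicator of a middle layer of
$\{-1,1\}^{k-1}$, and $\chi_{[k-1]}$ is constant on that layer. So
\[
|\hat f([k])|=2^{-k}\binom{k-1}{\lfloor(k-1)/2\rfloor}\sim(2\pi k)^{-1/2}.
\]
Since $w_k\hat f([k])^4\le\Var f\le1/4$, we get $w_k\le(\pi^2+o(1))k^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kernel}}

In sums over $S,T$ write $m=|S\cap T|$ and $d=|S\triangle T|$. Put
\[
\lambda(d)=\frac1{(d+1)(d+2)}=\int_0^1(1-r)r^d\,dr,\qquad
\varphi(w)=\frac w{\log(e/w)},\quad\varphi(0)=0,
\]
and
\[
P=\sum_{S\cap T\ne\varnothing}\hat F(S)^2\hat G(T)^2,\qquad
Q=\sum_{S,T}m(m-1)\lambda(d)\,\hat F(S)^2\hat G(T)^2 .
\]
The sum in Theorem~\ref{thm:kernel} equals $(P+Q)/16$. The main step is the following estimate.

\begin{proposition}\label{prop:Q}
$Q\le\frac12P+8\varphi(W)$.
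\end{proposition}

\begin{proof}
Multiply Lemma~\ref{lem:ex} by $1-r$, integrate over $r\in[0,1]$, and sum over ordered pairs
$i\ne j$. This gives
\begin{equation}\label{Q1}
Q\le\sum_{R,R'\subseteq[n]}\lambda(|R\triangle R'|)
\sum_{\substack{i,j\notin R\cup R'\\i\ne j}}Y_{ii}Y_{jj},
\qquad Y_{ij}=\hat F(R+i)\hat G(R'+j).
\end{equation}
We bound the inner sum in two ways, according to whether $R$ and $R'$ intersect.

\emph{Intersecting pairs.} We have $Y_{ii}Y_{jj}=Y_{ij}Y_{ji}\le\frac12(Y_{ij}^2+Y_{ji}^2)$, so
the inner sum is at most $\sum_{i\ne j}Y_{ij}^2$. Put $S=R+i$ and $T=R'+j$. Then
\[
S\cap T=R\cap R'\ne\varnothing,\quad i\in S\setminus T,\quad j\in T\setminus S,\quad
|R\triangle R'|=d-2 .
\]
A given pair $(S,T)$ arises only if $d\ge2$, and then it arises
$|S\setminus T|\,|T\setminus S|\le d^2/4$ times, each with weight $\lambda(d-2)=1/(d(d-1))$. Its
total weight is at most $1/2$. So the intersecting pairs $R,R'$ contribute at most $P/2$ to
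\eqref{Q1}.

\emph{Disjoint pairs.} On $\{-1,1\}^{2n}$ define
\[
\Gamma(x,y)=\sum_i\partial_iF(x)\,\partial_iG(y)\ge0 .
\]
Its mean is $W$. Its Fourier coefficient at $\chi_R(x)\chi_{R'}(y)$ is
$\hat\Gamma(R,R')=\sum_{i\notin R\cup R'}Y_{ii}$. So the inner sum in \eqref{Q1} is at most
$\hat\Gamma(R,R')^2$. For disjoint pairs $|R\triangle R'|=|R|+|R'|$, so these pairs contribute
at most
\[
Z:=\sum_{R,R'\subseteq[n]}\lambda(|R|+|R'|)\hat\Gamma(R,R')^2
=\int_0^12\tau(1-\tau^2)\,\|U_\tau\Gamma\|_2^2\,d\tau .
\]
It remains to show that $Z\le8\varphi(W)$. If $W=0$ then $\Gamma=0$, so assume $W>0$.

Fix $x$ and $0\le s<1$. Let $\xi\in\{-1,1\}^n$ have independent coordinates with means $sx_i$.
The variables $(\xi_i-sx_i)/\sqrt{1-s^2}$ are orthonormal, and
\[
\E[F(\xi)(\xi_i-sx_i)]=(1-s^2)\,U_s\partial_iF(x).
\]
Bessel's inequality gives $\sum_i(U_s\partial_iF(x))^2\le1/(1-s^2)$. The same holds for $G$.
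By Cauchy--Schwarz,
\[
0\le U_s\Gamma\le\frac1{1-s^2}\quad\text{pointwise.}
\]
Take $s=\sqrt\tau$ and apply \eqref{hc} to $U_s\Gamma$, which has mean $W\le1$:
\[
\|U_\tau\Gamma\|_2^2\le\|U_s\Gamma\|_{1+\tau}^2
\le\Big(\frac W{(1-\tau)^\tau}\Big)^{2/(1+\tau)}\le\frac{W^{1+(1-\tau)/2}}{1-\tau}.
\]
Put $L=\log(1/W)$. Using $1+\tau\le2$ and $\tau\le e^{-(1-\tau)}$, we conclude that
\[
Z\le4W\int_0^1e^{-(1-\tau)(1+L/2)}\,d\tau\le\frac{8W}{2+L}\le8\varphi(W).\qedhere
\]
\end{proof}

The next two lemmas are versions of known results. We include short proofs to fix the
constants. The first adds one application of Harris--Kleitman to the argument of \cite{CLL2},
which we give in the trace formulation of \cite{Kee}.

\begin{lemma}\label{lem:P}
$P\le4\kappa$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{|S\cap T|\text{ odd}}\hat f(S)^2\hat g(T)^2$, and let $x^T$ be $x$ with the
coordinates in $T$ flipped. Given the coordinates outside $T$, the function $f(x)$ is increasing
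and $f(x^T)$ is decreasing, and they have the same mean. By Harris--Kleitman,
\[
\sum_S(-1)^{|S\cap T|}\hat f(S)^2=\E[f(x)f(x^T)]\le\sum_{S:\,S\cap T=\varnothing}\hat f(S)^2 .
\]
So for each $T$, the sets $S$ with $|S\cap T|$ even and positive carry no more weight than those
with $|S\cap T|$ odd. Therefore $P/16\le2\Sigma$.

It remains to show $2\Sigma\le\Cov(f,g)$, which is contained in \eqref{old-odd}. Identify $x$
with $\{i:x_i=1\}$, and let $\mathcal D$ be the down-set $\{f=0\}$. Let
$V=\operatorname{span}\{\chi_A:A\in\mathcal D\}$. Let $\mathsf C:V\to V$ be multiplication by $g$
followed by orthogonal projection onto $V$. It has the symmetric matrix
$(\hat g(A\triangle A'))_{A,A'\in\mathcal D}$, so $\tr\mathsf C=2^n\E[1-f]\,\E g$. Since
$\sum_T\hat g(T)^2=\E g$,
\[
\tr\mathsf C-\tr\mathsf C^2=\sum_{A\in\mathcal D,\,A'\notin\mathcal D}\hat g(A\triangle A')^2
=2^{n-1}\sum_T\hat g(T)^2\,\E\big(f(x)-f(x^T)\big)^2=2^{n+1}\Sigma .
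\]
For each $A\in\mathcal D$ with $g(A)=1$, the function $\prod_{i\in A}(1+x_i)$ lies in $V$ and is
supported in $\{g=1\}$. These functions are linearly independent and fixed by $\mathsf C$. Hence
$\tr\mathsf C^2\ge2^n\E[(1-f)g]$, and $2\Sigma\le\Cov(f,g)=\kappa/4$.
\end{proof}

The inequalities in the second lemma are due, up to constants, to Talagrand \cite{Tal} and to
Keller, Mossel and Sen \cite{KMS}. We follow the semigroup approach of \cite{KMS,KKM}. A similar
interpolation against $L^2$ norms is used in \cite{CLWW}.

\begin{lemma}\label{lem:Tal}
$\varphi(W)\le4\kappa$ and $\sum_i\varphi(\alpha_i\beta_i)\le2\kappa$.
\end{lemma}

\begin{proof}
The Fourier expansion gives
\begin{equation}\label{semi}
\kappa=\int_0^1\sum_i\E[\partial_iF\cdot U_\rho\partial_iG]\,d\rho,
\end{equation}
and every summand is nonnegative. For $0<w\le1$ and $k\in\{1,2\}$, the substitution
$y=\rho/(1-\rho)$ and the bound $(1+y)^{-2}\ge e^{-2y}$ give
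\begin{equation}\label{int}
\int_0^1w^{1+k\rho/(1-\rho)}\,d\rho\ge\frac w{2+k\log(1/w)}\ge\frac{\varphi(w)}2 .
\end{equation}
By \eqref{rhc}, the $i$th summand in \eqref{semi} is at least $(\alpha_i\beta_i)^{1/(1-\rho)}$.
So \eqref{int} with $k=1$ proves the second claim.

For the first claim, put $a_i=U_{1/\sqrt2}\,\partial_iF$, $b_i=U_{1/\sqrt2}\,\partial_iG$ and
$\Phi(\rho)=\sum_i\E[a_iU_\rho b_i]$. Restricting the integral \eqref{semi} to $[0,1/2]$ gives
$\kappa\ge\frac12\int_0^1\Phi(\rho)\,d\rho$. We also have
\[
\sum_i\|a_i\|_2^2=\sum_S|S|2^{1-|S|}\hat F(S)^2\le1,
\]
and likewise for the $b_i$. Let $p=1-\rho$ and $\theta=(1-\rho)/(1+\rho)$, so that
$\theta/p+(1-\theta)/2=1$. Two applications of H\"older's inequality, followed by \eqref{rhc}, give
\[
W=\sum_i\|a_i\|_1\|b_i\|_1
\le\Big(\sum_i\|a_i\|_p\|b_i\|_p\Big)^\theta\Big(\sum_i\|a_i\|_2\|b_i\|_2\Big)^{1-\theta}
\le\Phi(\rho)^\theta .
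\]
Thus $\Phi(\rho)\ge W^{1+2\rho/(1-\rho)}$, and \eqref{int} with $k=2$ gives
$\kappa\ge\varphi(W)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Proposition~\ref{prop:Q} and Lemmas~\ref{lem:P} and~\ref{lem:Tal},
\[
P+Q\le\tfrac32P+8\varphi(W)\le38\kappa=152\Cov(f,g).
\]
Hence $(P+Q)/16\le9.5\Cov(f,g)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}

Theorem~\ref{thm:kernel} shows that (ii) implies (i). Assume (i). Taking $f=g=1$ gives
$K(0,0)=0$, so $K(0,d)=0$ for all $d$. Now fix $m\ge1$ and $d\ge0$, and put
\[
N=3m,\qquad n=N+1,\qquad q=1+\min\{\lfloor d/2\rfloor,m\}.
\]
We test (i) on a threshold function and its dual. The threshold is chosen by averaging.

\emph{Choosing the threshold.} Let $X=x_1+\dots+x_N$. The symmetric functions on $\{-1,1\}^N$
have the two orthonormal bases
\[
e_j=\binom Nj^{-1/2}\sum_{|R|=j}\chi_R\quad(0\le j\le N),\qquad
b_\ell=p_\ell^{-1/2}\,\one\{X=\ell\}.
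\]
Here $\ell$ ranges over the values of $X$, and $p_\ell=\Pr(X=\ell)$. Put
\[
\theta_\ell=\sum_{j<q}\big(\E[b_\ell e_j]\big)^2=\sum_{|R|<q}\hat b_\ell(R)^2 .
\]
We have $Xb_\ell=\ell b_\ell$. Direct expansion gives
$Xe_j=\sigma_{j+1}e_{j+1}+\sigma_je_{j-1}$, where $\sigma_j^2=j(N-j+1)\le jN$. Since
$q-1\le N/2$, it follows that
\begin{align*}
\sum_\ell\ell^2\theta_\ell&=\sum_{j<q}\|Xe_j\|_2^2\ge\sum_{j<q}(j+1)\frac N2\ge\frac{Nq^2}4,\\
\sum_\ell\ell^4\theta_\ell&=\sum_{j<q}\|X^2e_j\|_2^2
\le N^2\sum_{j<q}\big((j+1)(j+2)+(2j+1)^2+j(j-1)\big)\le3N^2q^3 .
\end{align*}
By the second bound, the terms with $\ell^2>24Nq$ contribute at most $Nq^2/8$ to the first sum.
The remaining terms therefore contribute at least $Nq^2/8$, while their indices satisfy
$\sum|\ell|\le48Nq$. Since $\theta_{-\ell}=\theta_\ell$, there is a value $\ell>0$ of $X$ with
\[
\ell\,\theta_\ell\ge q/384 .
\]

\emph{The test functions.} Let $f=\one\{X+x_n>\ell\}$, $g=f^*$ and $\epsilon=\E f>0$. Then
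$f\le g$ and $\E g=1-\epsilon$, so $\Cov(f,g)=\epsilon^2$. Also $\hat g(S)^2=\hat f(S)^2$ for
$S\ne\varnothing$.

We have $\partial_nF=\one\{X=\ell\}$, so $\hat f(R+n)=\frac12\sqrt{p_\ell}\,\hat b_\ell(R)$ for
$R\subseteq[N]$. By the symmetry of $f$,
\[
\tfrac12np_\ell=\sum_i\hat f(\{i\})=\E[(X+x_n)f]\ge\ell\epsilon .
\]
The character $\chi_{[N]}$ is constant on $\{X=\ell\}$, so
$\hat b_\ell([N]\setminus R)=\pm\hat b_\ell(R)$. For the family
$\mathcal S=\{[n]\setminus R:R\subseteq[N],\ |R|<q\}$ we therefore get
\[
\sum_{S\in\mathcal S}\hat g(S)^2=\sum_{S\in\mathcal S}\hat f(S)^2=\frac{p_\ell\theta_\ell}4
\ge\frac{\ell\theta_\ell\,\epsilon}{2n}\ge\frac{q\,\epsilon}{768\,n}.
\]

Any $S,T\in\mathcal S$ satisfy $|S\cap T|\ge n-2(q-1)\ge m$ and $|S\triangle T|\le2(q-1)\le d$.
So (i) and the monotonicity of $K$ give
\[
\epsilon^2\ge c\,K(m,d)\Big(\frac{q\,\epsilon}{768\,n}\Big)^2 .
\]
Finally, $n\le4m$ and $q\ge\min\{(d+1)/2,m\}$, so
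\[
(n/q)^2\le64\max\{1,m/(d+1)\}^2\le256\,K_*(m,d).
\]
Thus (ii) holds with $C=256\cdot768^2/c$. \qed

\section{Proofs of Theorem~\ref{thm:power} and Corollary~\ref{cor:anti}}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Recall that $h(S)=\hat F(S)\hat G(S)$. Put $\delta_i=\alpha_i\beta_i$ and
$H(R)=\sum_{i\notin R}|h(R+i)|$. Terms below with $\delta_l=0$ are read as $0$. Sum \eqref{ex0}
over ordered pairs $i\neq j$, and add the identity
$\sum_S|S|h(S)^2=\sum_R\sum_{i\notin R}h(R+i)^2$. This gives
\begin{equation}\label{p1}
\sum_S|S|^2h(S)^2\le\sum_RH(R)^2=W^2+\sum_{|S|\ge2}|h(S)|\sum_{i\in S}H(S\setminus\{i\}).
\end{equation}

Let $l\in R$. The numbers $\hat F(R+i)$, $i\notin R$, are level-one Fourier coefficients of
$\chi_{R\setminus\{l\}}\partial_lF$. The absolute value of this function is the indicator of a
set of measure $\alpha_l$. If $\alpha_l>0$, then \eqref{hc} with $\rho^2=1/\log(e/\alpha_l)$
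gives the usual level-one bound
\[
\sum_{i\notin R}\hat F(R+i)^2\le\rho^{-2}\alpha_l^{2/(1+\rho^2)}\le e^2\alpha_l^2\log(e/\alpha_l).
\]
If $\alpha_l=0$, the sum vanishes. The same holds for $G$, so
$H(R)\le e^2\delta_l\log(e/\delta_l)$ by Cauchy--Schwarz.

In \eqref{p1}, apply this to $H(S\setminus\{i\})$ with $l$ the successor of $i$ in a cyclic
order on $S$. Each $l\in S$ is then used once. Since $\sum_{S\ni l}|h(S)|\le\delta_l^{1/2}$, we get
\begin{equation}\label{p2}
\sum_S|S|^2h(S)^2\le W^2+e^2\sum_l\delta_l^{3/2}\log(e/\delta_l).
\end{equation}
We have $W\le4\kappa\log(e/\kappa)$. This is trivial if $W\le\kappa$, and follows from
Lemma~\ref{lem:Tal} otherwise. Conditioning on $x_l$ and applying Harris--Kleitman gives
$\delta_l\le\kappa\le1$. So, by Lemma~\ref{lem:Tal} again,
\[
\sum_l\delta_l^{3/2}\log(e/\delta_l)
\le\sum_l\varphi(\delta_l)\cdot\sup_{0<\delta\le\kappa}\delta^{1/2}\log^2(e/\delta)
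=O\big(\kappa^{3/2}\log^2(e/\kappa)\big).
\]
Substituting both bounds in \eqref{p2} proves the inequality.

For $(\mathrm{AND}_n,\mathrm{OR}_n)$ the covariance is $4^{-n}$, and
$\hat f(S)^2=\hat g(S)^2=4^{-n}$ for all $S\ne\varnothing$. The left side of the theorem is then
$\frac14n(n+1)8^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anti}]
The weight of level $k$ in Theorem~\ref{thm:diag} is at least $k^2/4$. Taking $g=f$ gives
$\sum_S|S|^2\hat f(S)^4\le4\Var f\le1$ for every increasing Boolean $f$.

Let $a$ be the indicator of the antichain. The number of quadruples is $8^n\sum_S\hat a(S)^4$.
Write $a=a_0+a_1$, splitting the antichain by the parity of the size of its members. Each $a_j$
is a difference of two increasing Boolean functions, namely the indicators of its up-closure with
and without the minimal elements. Minkowski's inequality gives
$\sum_S|S|^2\hat a_j(S)^4\le16$.

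Since $\chi_{[n]}$ is constant on the support of $a_j$, we have
$|\hat a_j(S)|=|\hat a_j([n]\setminus S)|$. Also $|S|^2+(n-|S|)^2\ge n^2/2$. Hence
$\sum_S\hat a_j(S)^4\le64/n^2$, and Minkowski's inequality gives
$\sum_S\hat a(S)^4\le2^{10}/n^2$. For the middle layer, the term $S=\varnothing$ alone is
$(4/\pi^2+o(1))/n^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chang} F. Chang, A spectral correlation inequality for increasing Boolean functions,
arXiv:2606.08958 (2026).

\bibitem{CLWW} F. Chang, Z. Li, G. Wang and M. Wang, Fourier level inequalities on the discrete
cube via complex hypercontractivity and Riesz transforms, arXiv:2611.08289 (2026).

\bibitem{CLL1} F. Chang, H. Liu and M. Liu, The sharp diagonal spectral correlation inequality
on the discrete cube, arXiv:2606.32024 (2026).

\bibitem{CLL2} F. Chang, H. Liu and M. Liu, A proof of Chv\'atal's conjecture via a sharp
correlation inequality, arXiv:2609.19123 (2026).

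\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, Chv\'atal's conjecture: a proof from The Book,
arXiv:2609.28404 (2026).

\bibitem{FKKK} E. Friedgut, J. Kahn, G. Kalai and N. Keller, Chv\'atal's conjecture and
correlation inequalities, \emph{J. Combin. Theory Ser. A} 156 (2018), 22--43.

\bibitem{KKM} G. Kalai, N. Keller and E. Mossel, On the correlation of increasing families,
\emph{J. Combin. Theory Ser. A} 144 (2016), 250--276.

\bibitem{Kee} P. Keevash, On Kahn's flow conjecture, arXiv:2609.23595 (2026).

\bibitem{KMS} N. Keller, E. Mossel and A. Sen, Geometric influences II: correlation inequalities
and noise sensitivity, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 1121--1139.

\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. Steif and B. Sudakov, Non-interactive
correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner
inequality, \emph{Israel J. Math.} 154 (2006), 299--336.

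\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Tal} M. Talagrand, How much are increasing sets positively correlated?,
\emph{Combinatorica} 16 (1996), 243--258.

\end{thebibliography}
\end{document}
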